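# Third-Order Approximation of the Operating Characteristics of Response-Adaptive Trial Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error rates of response-adaptive clinical trials are usually computed by simulation, because first-order theory does not detect the effect of adaptation on the level of a test. We develop a higher-order theory for fully sequential trials with any number of arms and exponential family outcomes. It covers smooth, stable randomization rules, including Bayesian uncertainty directed designs and doubly adaptive biased coin designs.

We first prove a saddlepoint formula for the joint law of the arm sizes and the estimates, valid in total variation to every order. For continuous outcomes and self-correcting rules, we then obtain closed-form p-values, confidence limits and type I error rates with error $O(n^{-3/2})$. They depend on the design only through its limiting allocation. The variability of the allocation does affect power at order $1/n$, and we compute its cost in patients. For discrete outcomes, third-order accuracy of the p-values holds after a vanishing random perturbation.

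## 1 Introduction

Response-adaptive trials use accumulating outcomes to modify the randomization probabilities. Examples are doubly adaptive biased coin designs (DBCDs) [7, 11] and Bayesian uncertainty directed designs (BUDs) [18]. Investigators who adopt such a design need to know its type I error rate and its power.

Bonsaglio, Fortini, Ventz and Trippa [5] proposed to obtain these quantities from asymptotic theory instead of simulation. They proved asymptotic normality of the allocation in two-arm BUDs and derived a normal approximation of the power. That approximation has no error rate, and it is the same as for a trial with fixed arm sizes. It therefore leaves open what adaptation does to the error rates.

Several lines of work bear on this question. Woodroofe [21] and Woodroofe and Coad [22] derived corrected confidence sets for sequential designs. Their expansions are *very weak*, meaning that they hold after averaging over a smooth prior. Martingale expansions [15] apply to smooth test functions. Neither type controls a rejection probability at a given parameter. Hu and Rosenberger [10] related power to the variability of the allocation by expanding a noncentrality parameter, and their argument motivated designs of minimal variability [12]. The effect has order $1/n$, so establishing it for the actual power requires an error smaller than $1/n$. More recently, [19] found the leading bias of $Z$-statistics under index policies. Distributional expansions and local limit theorems for stochastic approximation appear in [6, 13, 20].

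For independent observations, accurate tests come from Barndorff-Nielsen's $p^*$ formula and modified likelihood root $r^*$ [1, 2, 3]. Their dependence on stopping rules is discussed in [4, 16]. The third-order theory assumes a suitable ancillary statistic, a condition that is often hard to verify [9].

We establish this theory for fully sequential response-adaptive randomization. Theorem 1 is a $p^*$ formula of arbitrary order. Theorem 2 gives an explicit statistic that is standard normal to third order, uniformly on compact parameter sets. Theorem 3 proves the Hu–Rosenberger relation for the actual power of the resulting test. To our knowledge, no results of this accuracy were available for these designs.

## 2 Trial Design

A trial assigns $n$ patients sequentially to arms $a=0,\dots,K-1$, with $K\ge2$. Patient $t$ receives arm $A_t$ and has outcome $Y_t$, and $\mathcal F_t$ is the history up to time $t$. The randomization probabilities $p_{t,a}=P(A_{t+1}=a\mid\mathcal F_t)$ are known functions of the history.

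Let $N_{t,a}$ be the size of arm $a$ and $S_{t,a}$ the sum of its outcomes. Put $\hat p_t=N_t/t$, $\hat\theta_{t,a}=S_{t,a}/N_{t,a}$ and $X_t=(N_t,S_t)$. A vector indexed by the arms and having a known sum, such as $N_t$, is identified with its coordinates $1,\dots,K-1$.

### 2.1 Exponential family outcomes

Given the past and $A_t=a$, the outcome $Y_t\in\mathbb R^d$ has density $\exp\{\psi_a\cdot y-b_a(\psi_a)\}$ in a regular minimal exponential family. We parametrize by the mean $\theta_a$ and write $V_a(\theta_a)$ for the covariance. The Kullback–Leibler divergence is
$$\mathrm{KL}_a(y_a,\theta_a)=\{\psi_a(y_a)-\psi_a(\theta_a)\}\cdot y_a-b_a(\psi_a(y_a))+b_a(\psi_a(\theta_a)).$$
The vector $\theta$ ranges over an open set $\Theta\subset\mathbb R^{Kd}$. We assume that all arms satisfy (C) or all satisfy (L).

- **(C)** The sum of some fixed number of independent outcomes has a Lebesgue density that is bounded, locally uniformly in $\theta_a$.
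- **(L)** The outcomes lie in $\mathbb Z^d$, and their support is not contained in a coset of a proper subgroup.

Normal outcomes with unknown variance satisfy (C), with $d=2$. Put $D=K-1+Kd$. Densities of $X_n$ refer to the natural measure on $\mathbb X=\mathbb Z^{K-1}\times\mathbb R^{Kd}$ under (C), and on $\mathbb X=\mathbb Z^D$ under (L).

Smooth means infinitely differentiable, and $O(t^{-\infty})$ means $O(t^{-R})$ for every $R$. All $O$ bounds are uniform for $\theta$ in any given compact set $\Theta_0\subset\Theta$.

### 2.2 Randomization rules

We assume that the design has a smooth *target* $\rho(\theta)$, with values in the open simplex, and satisfies three conditions.

- **(D1)** There is a smooth function $\pi$ with $\pi(\rho(\theta),\theta,0)=\rho(\theta)$, defined on an open set containing all these points, such that $p_t=\pi(\hat p_t,\hat\theta_t,1/t)$ whenever the argument lies in that set.
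- **(D2)** For some $\kappa\in(0,1/2]$, the eigenvalues of $J(\theta)=\partial_x\pi(x,\theta,0)|_{x=\rho(\theta)}$ have real parts smaller than $1/2-\kappa$.
- **(D3)** $P_\theta(|\hat p_t-\rho(\theta)|>c)=O(t^{-\infty})$ for every $c>0$.

We call the design *self-correcting* if $\kappa=1/2$ is allowed. There are two main examples.

*BUDs.* As in [5], take $d=1$, a quadratic variance function $V_a(y)=v_{0,a}+v_{1,a}y+v_{2,a}y^2$, and independent conjugate priors. The prior weights satisfy $n_{0,a}>\max(0,v_{2,a})$ and the prior means lie in the mean domain. Then $p_{t,a}\propto\Delta_t(a)^h$, where $h\ge0$ and $\Delta_t(a)$ is the expected reduction in the posterior variance of $\theta_a$. By [14, Theorem 5.3], that variance is $V_a(\tilde y_{t,a})/(n_{t,a}-v_{2,a})$, where $\tilde y_{t,a}$ is the posterior mean and $n_{t,a}=n_{0,a}+N_{t,a}$. It follows that
$$\Delta_t(a)=\frac{V_a(\tilde y_{t,a})}{(n_{t,a}+1)(n_{t,a}-v_{2,a})}.\tag{1}$$

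*DBCDs.* After a fixed initial phase that samples every arm, $p_{t,a}\propto\rho_a(\hat\theta_t)^{1+\gamma}N_{t,a}^{-\gamma}$ with $\gamma\ge0$ [11]. We take $\rho$ smooth and bounded away from zero, and use the uniform vector in place of $\rho(\hat\theta_t)$ when $\hat\theta_t\notin\Theta$.

## 3 Asymptotic properties

All proofs are in the Supplementary Material.

**Proposition 1.** *These DBCDs satisfy (D1)–(D3) with $J=-\gamma I$. So do these BUDs, with $\gamma=2h$ and $\rho_a\propto V_a(\theta_a)^{h/(2h+1)}$. They are self-correcting if $\gamma>0$. If $\gamma=0$, every $\kappa<1/2$ is allowed.*

Write $\partial_a\rho=\partial\rho/\partial\theta_a$ and set
$$\Sigma_1=\operatorname{diag}(\rho)-\rho\rho',\qquad \Sigma_2=\sum_a\rho_a^{-1}(\partial_a\rho)V_a(\partial_a\rho)'.$$
Let $\Omega(\theta)$ be the positive definite solution of
$$\Omega-J\Omega-\Omega J'=\Sigma_1+\Sigma_2.\tag{2}$$
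In the two examples, $\Omega=(\Sigma_1+\Sigma_2)/(1+2\gamma)$. We denote by $\phi_A$ the centered normal density with covariance $A$.

**Theorem 1.** *Assume (D1)–(D3), and (C) or (L). Fix $R>0$ and a compact neighborhood $\Theta_1\subset\Theta$ of $\Theta_0$. There are polynomials $Q_n(\cdot\,;y)$ of bounded degree, whose coefficients and all their derivatives in $y$ are $O(n^{-\kappa})$ on compact sets, with the following property. The law of $X_n$ is within $O(n^{-R})$ in total variation of the measure with density*
$$p^*_{n,\theta}(N,S)=\frac{\phi_{n\Omega(y)}(u)\,\{1+Q_n(u/\sqrt n;y)\}}{\prod_a\det\{2\pi n\rho_a(y)V_a(y_a)\}^{1/2}}\,\exp\Big\{-\sum_aN_a\mathrm{KL}_a(y_a,\theta_a)\Big\}.\tag{3}$$
*Here $y_a=S_a/N_a$ and $u=N-n\rho(y)$. The density is zero unless all $N_a\ge1$ and $y\in\Theta_1$.*

Only the last factor in (3) involves $\theta$. The formula identifies $N_n-n\rho(\hat\theta_n)$, the deviation from the estimated target, as an approximate ancillary statistic.

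Let $\tau(\theta)$ be a smooth scalar parameter with nonzero gradient, such as a treatment contrast. To test $\tau(\theta)=\tau_0$, parametrize the null hypothesis locally by $\lambda\mapsto\theta(\lambda)$, and let $\tilde\theta=\theta(\tilde\lambda)$ be the constrained maximum likelihood estimate. For $\eta$ with coordinates summing to zero, define
$$H(y,\theta;\eta)=\sum_a\{\rho_a(y)+\eta_a\}\,\mathrm{KL}_a(y_a,\theta_a).\tag{4}$$
With $\hat\eta=\hat p_n-\rho(\hat\theta_n)$, the usual signed likelihood root is
$$r=\operatorname{sgn}\{\tau(\hat\theta_n)-\tau_0\}\,\{2nH(\hat\theta_n,\tilde\theta;\hat\eta)\}^{1/2}.$$
Let $\mathcal I=\operatorname{diag}\{\hat p_{n,a}V_a(\hat\theta_{n,a})^{-1}\}$ and put
$$q=\operatorname{sgn}(r)\,\frac{\sqrt n\,|\det(H_y,H_{y\lambda})|}{(\det\mathcal I\,\det H_{\lambda\lambda})^{1/2}},\qquad r^*=r+\frac1r\log\frac qr.\tag{5}$$
Subscripts denote derivatives of $H(y,\theta(\lambda);\eta)$ at $(\hat\theta_n,\tilde\lambda,\hat\eta)$. This is the construction of [3], with $\hat\eta$ as the conditioning statistic. The design enters only through the gradient of $\rho$ at $\hat\theta_n$.

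**Lemma 1.** *Near $(\hat\theta_n,\hat\eta,\tau_0)=(\theta,0,\tau(\theta))$, the quantities $s=r/\sqrt n$ and $\tilde\lambda$ are smooth, and*
$$\log(q/r)=s\,m(s,\tilde\lambda,\hat\eta)$$
*for a function $m$ that is smooth, also in $\tau_0$, and does not depend on $n$.*

Thus $r^*$ extends smoothly to $r=0$. The neighborhood in the lemma has probability $1-O(n^{-\infty})$, so the definition outside it is immaterial. For $\theta=\theta(\lambda)$, set
$$m_0=m(0,\lambda,0),\qquad m_1=\partial_sm(0,\lambda,0).$$

**Theorem 2.** *Assume (D1)–(D3) and (C), and let $\tau_0=\tau(\theta)$. Uniformly in $v\in\mathbb R$ and $\theta\in\Theta_0$,*
$$P_\theta(r^*\le v)=\Phi(v)+O(n^{-1-\kappa}),\tag{6}$$
$$P_\theta(r\le v)=\Phi\Big(v+\frac{m_0}{\sqrt n}+\frac{m_1v}{n}\Big)+O(n^{-1-\kappa}).\tag{7}$$
*For self-correcting designs, both errors are $O(n^{-3/2})$.*

By (6), the p-value $1-\Phi(r^*)$ and the confidence sets obtained by inverting it are third-order accurate. Formula (7) gives the type I error rate of the ordinary likelihood ratio test. Two self-correcting designs with the same target have the same error rate up to $O(n^{-3/2})$, whatever their priors, initial phases or variability.

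To describe power, put $c_a^2=(\partial_a\tau)V_a(\partial_a\tau)'$ and
$$\sigma^2(x)=\sum_a\frac{c_a^2}{x_a},\qquad \beta(x)=\Phi\{\mu/\sigma(x)-z_{1-\alpha}\}.$$
This is the first-order power of a trial with fixed proportions $x$ when $\tau(\theta)-\tau_0=\mu/\sqrt n$. On the boundary of the simplex we set $\beta=\alpha$.

**Theorem 3.** *Assume (D1)–(D3) and (C), and let $\tau(\theta)-\tau_0=\mu/\sqrt n$ with $\mu$ bounded. Then*
$$P_\theta(r^*>z_{1-\alpha})=E_\theta\,\beta(\hat p_n)+\frac{\beta_1}{\sqrt n}+\frac{\beta_2}{n}+O(n^{-1-\kappa}),\tag{8}$$
*where $\beta_1$ and $\beta_2$ are smooth functions of $(\theta,\mu)$ that depend on the design only through its target.*

Designs with a common target can therefore be ranked by $E_\theta\beta(\hat p_n)$, as if the allocation were independent of the outcomes.

## 4 Applications and examples

Consider two arms from the same one-parameter family and the hypothesis $\theta_1=\theta_0$. Then $\tilde\theta$ is the pooled mean. Put $\hat\tau=\hat\theta_1-\hat\theta_0$ and
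$$B_a=\mathrm{KL}(\hat\theta_1,\tilde\theta)-\mathrm{KL}(\hat\theta_0,\tilde\theta)-\hat\tau\{\psi(\hat\theta_a)-\psi(\tilde\theta)\}.$$
Evaluating the determinant in (5) gives
$$q=\Big\{\frac{n\hat p_0\hat p_1V(\hat\theta_0)V(\hat\theta_1)}{V(\tilde\theta)}\Big\}^{1/2}\Big[\psi(\hat\theta_1)-\psi(\hat\theta_0)+\frac{\partial_1\rho_1(\hat\theta)}{\hat p_1}B_0-\frac{\partial_0\rho_1(\hat\theta)}{\hat p_0}B_1\Big].\tag{9}$$
The last two terms are the correction for adaptation.

*Time-to-event outcomes.* A BUD with exponential outcomes has $\rho_a\propto\theta_a^c$, where $c=2h/(2h+1)$. At $\hat\eta=0$ and $\hat\theta_1/\hat\theta_0=e^{2x}$,
$$\frac{s^2}2=\log\frac{\cosh((1+c)x)}{\cosh(cx)}-x\tanh(cx),\qquad \frac q{\sqrt n}=\frac{(1+c)\sinh x}{\cosh((1+c)x)}-\frac{cx}{\cosh(cx)}.$$
Hence $q/r=1-(c+\frac12)^2s^2+O(s^4)$. For $h>0$, the type I error rate of the likelihood ratio test is
$$P_\theta(r>z_{1-\alpha})=\alpha+\frac{(c+\frac12)^2\,z_{1-\alpha}\,\phi(z_{1-\alpha})}{n}+O(n^{-3/2}).$$
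For $h=5$, the value used in [5], the leading excess over $\alpha$ is about eight times that of a balanced design. The test based on $r^*$ removes it.

In this example $n\operatorname{Var}(\hat p_{n,1})$ tends to
$$\Omega+\Sigma_2=\rho_0\rho_1\Big\{c^2+\frac{1+c^2}{1+4h}\Big\},$$
in agreement with the formula of [11]. This corrects Corollary 2 of [5], whose proof treats the randomization probability and the posterior means as asymptotically uncorrelated.

*Continuous outcomes.* Take normal outcomes with unit variance, $\tau=\theta_1-\theta_0$, and a DBCD whose target satisfies $\log(\rho_1/\rho_0)=k\tau$ near $\Theta_0$. Formula (9), applied after shifting arm 1 by $\tau_0$, gives $q/r=1-ks\sinh(k\hat\tau/2)$ at $\hat\eta=0$. Therefore
$$m_0=-k\sinh(k\tau/2),\qquad m_1=-k^2\{\cosh^2(k\tau/2)+\tfrac12\sinh^2(k\tau/2)\}.$$
If $k\tau\neq0$, the usual one-sided confidence limits have coverage error of exact order $n^{-1/2}$. For $\gamma>0$, those based on $r^*$ have error $O(n^{-3/2})$.

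*Power analysis and sample size.* The Neyman allocation $\rho_a\propto c_a$ minimizes $\sigma^2$. At this allocation, Theorem 3 converts variability into patients. Regard $\Omega$ as a $K\times K$ matrix with zero row sums, and put $\mathcal C=\sum_a\Omega_{aa}/\rho_a$.

**Corollary 1.** *Let two designs satisfy the assumptions of Theorem 3 with the same target, equal to the Neyman allocation at $\theta$. Fix an integer $k$, let $\tau_0=\tau(\theta)-\mu/\sqrt n$, and put $\bar\mu=\mu/\sigma(\rho)$. The power of the first design with $n+k$ patients, minus that of the second with $n$ patients, is*
$$\frac{\bar\mu\,\phi(\bar\mu-z_{1-\alpha})}{2n}\,\{k-(\mathcal C^{(1)}-\mathcal C^{(2)})\}+O(n^{-1-\kappa}).$$

The first design thus needs $\mathcal C^{(1)}-\mathcal C^{(2)}$ additional patients, whatever the level and the effect size $\mu>0$. For two normal arms with unknown variances and a DBCD targeting Neyman allocation, $\Sigma_2=\rho_0\rho_1/2$ and $\mathcal C=3/(2+4\gamma)$. Raising $\gamma$ from 0 to 2 saves 1.2 patients, and any further increase saves less than 0.3.

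## 5 Results for discrete outcomes

Theorem 1 holds unchanged for binary and count outcomes, but the distribution function of $r^*$ then has jumps. Let $g\in\mathbb R^D$ be the gradient of $X_n/n\mapsto\tau(\hat\theta_n)$ at the limit point $x_\theta=(\rho,(\rho_a\theta_a)_a)$.

**Proposition 2.** *Assume (D1)–(D3) and (L), and let $\tau_0=\tau(\theta)$.*

*(i) Formulas (6) and (7) hold with error $O(n^{-1/2})$. The error is $o(n^{-1/2})$ at every $\theta$ for which $g$ is not a multiple of an integer vector.*

*(ii) Let $Z$ be an independent standard normal variable and $\varsigma_n=n^{-1/2}\log n$. Then $(r^*+\varsigma_nZ)/(1+\varsigma_n^2)^{1/2}$ satisfies (6).*

For a two-arm binary BUD with $\tau=\theta_1-\theta_0$ and common response rate $\theta_0$, the vector $g$ is proportional to $(-2\theta_0,-1,1)$. The discreteness error of order $n^{-1/2}$ therefore disappears at every irrational response rate.

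## 6 Discussion

For smooth self-correcting designs with continuous outcomes, the target allocation determines the type I error rate to third order, and its gradient suffices to correct the test. The variability of the allocation matters for power, where at the Neyman target it costs a bounded number of patients.

The results require a smooth rule, an interior limiting allocation and promptly observed outcomes. They do not cover the discontinuous designs of [12], the myopic limit $h=\infty$, or Thompson sampling. The constants in the error bounds are not explicit, and we have not studied small-sample accuracy numerically.

## 7 Supplementary Material

The positive constants $c$ and $C$ may change from line to line.

**Proof (Proposition 1).** By (1) for BUDs, and by definition for DBCDs, (D1) holds with
$$\pi_a(x,\theta,0)=\frac{\rho_a(\rho_a/x_a)^\gamma}{\sum_b\rho_b(\rho_b/x_b)^\gamma}.$$
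Differentiation along the simplex gives $J=-\gamma I$. By Jensen's inequality the denominator is at least one, so $\pi_a\le\rho_a$ whenever $x_a\ge\rho_a$.

For (D3), generate the outcomes of each arm from its own i.i.d. sequence, and fix a small $\delta>0$. By the Chernoff and Azuma inequalities, the following hold with probability $1-O(n^{-\infty})$:

- the first $n$ terms of each sequence are bounded by $n^\delta$;
- for $n^\delta\le j\le n$, the mean of the first $j$ terms of sequence $a$ is within $n^{-\delta/3}$ of $\theta_a$;
- $|N_{t,a}-\sum_{j<t}p_{j,a}|\le n^{2/3}$ for all $t\le n$ and all $a$.

Work on this event. The unnormalized randomization weights are at most $n^{C\delta}$, and the weight of an arm with $N_{t,a}\le n^\delta$ is at least $n^{-C\delta}$. For BUDs the lower bound holds because $\tilde y_{t,a}$ is at distance at least $c/(1+N_{t,a})$ from the boundary of the mean domain, which gives $V_a(\tilde y_{t,a})\ge c(1+N_{t,a})^{-2}$.

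For small $\delta$, such an arm has $p_{t,a}\ge n^{-1/24}$. Hence all arms have more than $n^\delta$ patients at time $t_1=\lceil n^{3/4}\rceil$. It follows that $p_{t,a}=\pi_a(\hat p_t,\theta,0)+o(1)$ uniformly on $[t_1,n]$.

Let $t_2$ be the last time in $[t_1,n]$ at which $\hat p_{t,a}\le\rho_a$, or $t_1$ if there is none. After $t_2$ we have $p_{t,a}\le\rho_a+o(1)$, so $N_{n,a}\le n\rho_a+o(n)$. This holds for every arm, and the arm sizes sum to $n$. ∎

*Linearization*

Define
$$M_{t,a}=S_{t,a}-N_{t,a}\theta_a,\qquad U_t=N_t-t\rho-GM_t,\qquad Z_t=t^{-1/2}(U_t,M_t),$$
where $G$ has blocks $\rho_a^{-1}\partial_a\rho$. The map $X_t\mapsto(U_t,M_t)$ is affine with determinant one. The increment $\xi_{t+1}$ of $(U_t,M_t)$ has bounded conditional moments of every order and conditional mean $(p_t-\rho,0)$.

For large $t$ and $|Z_t|\le c\sqrt t$, (D1) gives $p_t=\Pi(Z_t/\sqrt t,1/t)$, with $\Pi$ smooth in its arguments and in $\theta$. Differentiating $\pi(\rho(\theta),\theta,0)=\rho(\theta)$ gives $\partial_\theta\pi=(I-J)\partial\rho$. The derivative of $\Pi$ in its first argument at the origin is therefore $(J,G)$.

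With $\Sigma_M=\operatorname{diag}(\rho_aV_a)$, put
$$B=\frac12I-\begin{pmatrix}J&G\\0&0\end{pmatrix},\quad \Gamma=\begin{pmatrix}\Sigma_1+\Sigma_2&-G\Sigma_M\\-\Sigma_MG'&\Sigma_M\end{pmatrix},\quad\Sigma=\begin{pmatrix}\Omega&0\\0&\Sigma_M\end{pmatrix}.$$
Here $\Gamma$ is the covariance of $\xi_{t+1}$ when $p_t=\rho$. By (2), $B\Sigma+\Sigma B'=\Gamma$. By (D2), the eigenvalues of $B$ have real parts at least $\kappa$.

**Lemma 2.** *For every $k$, $\sup_tE|Z_t|^k<\infty$.*

*Proof.* Let $A$ solve $B'A+AB=I$, and put $F(z)=(z'Az)^k$. On the event $|Z_t|\le\delta\sqrt t$, with $\delta$ small and $t$ large, the increment of $Z_t$ has conditional mean
$$-BZ_t/t+O(\delta|Z_t|/t+t^{-3/2})$$
and conditional $j$th moment $O(t^{-j/2})$. Taylor's formula gives, on this event,
$$E\{F(Z_{t+1})\mid\mathcal F_t\}\le F(Z_t)-\frac ct|Z_t|^{2k}+\frac Ct(1+|Z_t|^{2k-1})\le\Big(1-\frac{c'}t\Big)F(Z_t)+\frac{C'}t.$$
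The complementary event has probability $O(t^{-\infty})$, by (D3) and Burkholder's inequality for $M_t$. Its contribution is negligible because $Z_{t+1}=O(\sqrt t)$ in every $L^j$. Take expectations and iterate. ∎

Let $\|f\|_{k,w}=\max_{j\le k}\sup_z(1+|z|)^{-w}|\nabla^jf(z)|$. Let $\mathcal H_\ell$ be the set of smooth functions that are orthogonal in $L^2(\phi_\Sigma)$ to all polynomials of degree at most $\ell$.

**Lemma 3.** *For each integer $R\ge0$ there are $\ell_R$ and $k_R$ such that, for every $w$,*
$$|Ef(Z_n)|\le C_w\,n^{-R/2}\|f\|_{k_R,w}\qquad\text{for all }f\in\mathcal H_{\ell_R}.$$

*Proof. STEP 1: One-step expansion.* With $\epsilon=t^{-1/2}$ we have $Z_{t+1}=(Z_t+\epsilon\xi_{t+1})/\sqrt{1+\epsilon^2}$. Outside an event of probability $O(t^{-\infty})$, the arm is drawn from $\Pi(\epsilon Z_t,\epsilon^2)$. Taylor expansion in $\epsilon$ and Lemma 2 give
$$Ef(Z_{t+1})-Ef(Z_t)=\sum_{j=0}^{R}t^{-1-j/2}E\mathcal A_jf(Z_t)+O\big(t^{-1-(R+1)/2}\|f\|_{R+3,w}\big).\tag{10}$$
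Each $\mathcal A_j$ is a differential operator of order at most $j+2$. Its coefficients are polynomials of degree at most $j+2$, smooth in $\theta$. In particular,
$$\mathcal A_0=-Bz\cdot\nabla+\tfrac12\operatorname{tr}(\Gamma\nabla^2).$$

*STEP 2: Decay of the limiting semigroup.* The operator $\mathcal A_0$ generates the Ornstein–Uhlenbeck semigroup $\mathsf P_uf(z)=Ef(e^{-uB}z+\zeta_u)$, where $\zeta_u$ is Gaussian. Its invariant density is $\phi_\Sigma$, and $\|e^{-uB}\|\le Ce^{-\kappa u/2}$.

By integration by parts, $f\in\mathcal H_\ell$ exactly when its derivatives of order at most $\ell$ have mean zero under $\phi_\Sigma$. This property is preserved by $\mathsf P_u$. Derivatives of $\mathsf P_uf$ of order $j>\ell$ carry $j$ factors $e^{-uB}$. Each lower derivative has mean zero, so it is bounded in terms of the next one at the cost of one power of $1+|z|$. Hence, for $k>\ell$ and $f\in\mathcal H_\ell$,
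$$\|\mathsf P_uf\|_{k,w+\ell+1}\le Ce^{-(\ell+1)\kappa u/2}\|f\|_{k,w}.\tag{11}$$

*STEP 3: Induction.* The case $R=0$ is Lemma 2. Assume the claim for $R$, take $f\in\mathcal H_\ell$, and put $f_t=\mathsf P_{\log(n/t)}f$. We telescope as in [17]:
$$Ef(Z_n)=Ef_1(Z_1)+\sum_{t<n}\big\{Ef_{t+1}(Z_{t+1})-E\mathsf P_{\log(1+1/t)}f_{t+1}(Z_t)\big\}.$$
Apply (10), and expand the semigroup in its time variable. The terms $t^{-1}\mathcal A_0$ cancel. Up to a remainder as in (10), with a higher norm, the $t$th summand is
$$\sum_{j=1}^Rt^{-1-j/2}E\tilde{\mathcal A}_jf_{t+1}(Z_t),$$
where the $\tilde{\mathcal A}_j$ are differential operators with polynomial coefficients that do not depend on $\ell$.

Their adjoints in $L^2(\phi_\Sigma)$ raise polynomial degrees by a bounded amount. For large $\ell$ they therefore map $\mathcal H_\ell$ into $\mathcal H_{\ell_R}$. By the induction hypothesis and (11), for large $k$ the summand is at most
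$$Ct^{-1-(R+1)/2}(t/n)^{(\ell+1)\kappa/2}\|f\|_{k,w}.$$
If $(\ell+1)\kappa>R+1$, both the sum and $Ef_1(Z_1)$ are $O(n^{-(R+1)/2}\|f\|_{k,w})$. ∎

Let $\mathrm{He}_{\mathbf i}(z)$ be the orthonormal Hermite polynomials evaluated at $\Sigma^{-1/2}z$, and put $c_{t,\mathbf i}(\theta)=E_\theta\mathrm{He}_{\mathbf i}(Z_t)$.

**Lemma 4.** *For $\mathbf i\ne0$, the function $c_{t,\mathbf i}$ and all its derivatives in $\theta$ are $O(t^{-\kappa})$.*

*Proof.* Work on a closed ball in $\Theta$. Fix $j$, take $R\ge2j+6$, and take $\ell\ge\max(\ell_R,|\mathbf i|)$. Let $c_t$ collect the coefficients of degrees $1,\dots,\ell$. We omit the linear polynomials in $M_t$, whose expectations are zero.

Apply (10) to each Hermite polynomial and expand the results in the same basis. Lemma 3 bounds the terms of degree above $\ell$. This gives
$$c_{t+1}=(I-A/t+A_t)c_t+b_t+e_t,\tag{12}$$
where $A_t$, $b_t$ and all their derivatives are $O(t^{-3/2})$, and $e_t=O(t^{-R/2})$.

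The matrix $A$ represents $-\mathcal A_0$ and is block triangular by degree. Each of its eigenvalues is an eigenvalue of $I/2-J$ or a sum of at least two eigenvalues of $B$. All have real part larger than $\kappa$.

Every $\theta$-derivative of $Z_t$ is $O(\sqrt t)$ in each $L^k$. The score is $O(\sqrt t)$, and the higher derivatives of the log-likelihood are $O(t)$. Derivatives of $c_t$ of order $i$ are therefore $O(t^{i/2})$, and by (12) so are those of $e_t$. The Landau–Kolmogorov interpolation inequality gives
$$\|e_t\|_{C^j}\le C\|e_t\|_{C^0}^{1/2}\|e_t\|_{C^{2j}}^{1/2}=O(t^{-R/4+j/2})=O(t^{-3/2}).$$

For some $\kappa'>\kappa$, the product of the matrices $I-A/u+A_u$ over $t\le u<n$ is $O((t/n)^{\kappa'})$. Each derivative costs a factor $1+\log(n/t)$, which is absorbed by slightly decreasing $\kappa'$. Since $\kappa\le1/2$, solving (12) yields
$$\|c_n\|_{C^j}\le Cn^{-\kappa'}+C\sum_{t<n}(t/n)^{\kappa'}t^{-1-\kappa}=O(n^{-\kappa}).\qquad∎$$

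The next lemma lets us pass from smooth functions to arbitrary events. Fix $\delta\in(0,1/4)$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to one on the unit ball and zero outside the ball of radius two. Let $k_n$ be the kernel on $\mathbb X$ with Fourier transform $\chi(n^{1/2-\delta}u)$. It is a rescaled Schwartz function, and its $L^1$ norm is bounded.

**Lemma 5.** *If $\mathcal L_n$ is the law of $X_n$, then $\|\mathcal L_n-\mathcal L_n*k_n\|_{TV}=O(n^{-\infty})$.*

*Proof.* Put $n'=\lfloor n^{1-\delta}\rfloor$. Let $\nu$ be the law of an increment of $X_t$ when the arm is drawn from $\rho$.

*STEP 1: The claim holds for $\nu^{*\lfloor n'/2\rfloor}$.* On the dual group of $\mathbb X$,
$$|\hat\nu(u)|\le1-c\min(1,|u|^2).$$
Near zero this follows from nondegeneracy of the covariance. If the frequency of some outcome is bounded away from zero, it follows from (C) or (L). Otherwise it follows from the positivity of all $\rho_a$.

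Split the convolution into two halves. Apart from an exponentially small mass, on which some arm has too few patients, the first half has a bounded density and hence a bounded $L^2$ norm. The transform of the second half is at most $\exp(-cn^\delta)$ wherever $\hat k_n\ne1$.

By Plancherel's theorem, the remaining difference has $L^2$ norm $O(n^{-\infty})$. The Cauchy–Schwarz inequality gives the same bound in $L^1$ on $\{|x|\le n^2\}$. Moment bounds and the decay of $k_n$ handle the complement.

*STEP 2: Change of measure.* Let $P^0$ follow the design up to time $n-n'$ and then randomize independently with probabilities $\rho$. Under $P^0$, the $Z_t$ still have bounded moments. For $n-n'\le t<n$, define
$$d_t=1\{|Z_t|\le n^{\delta/4}\}\,\big\{\Pi_{A_{t+1}}(Z_t/\sqrt t,1/t)/\rho_{A_{t+1}}-1\big\}.$$
These are martingale differences under $P^0$, bounded by $\bar d=Cn^{-1/2+\delta/4}$, and $n'\bar d^2=O(n^{-\delta/2})$.

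Let $L=\prod_t(1+d_t)$. The probability measure $L\,dP^0$ agrees with the law of the trial on the event where all the indicators equal one. By Lemma 2, the two laws differ by $O(n^{-\infty})$.

*STEP 3: Polynomial approximation of $L$.* Expand $\prod_{u<t}(1+d_u)$, and let $L_t^{(j)}$ be the sum of the terms with at least $j$ factors. Then $E^0(L_t^{(0)})^2\le(1+\bar d^2)^{n'}\le C$, and $L_t^{(j)}=\sum_{u<t}d_uL_u^{(j-1)}$ for $j\ge1$. Orthogonality of martingale differences gives
$$E^0(L_n^{(j)})^2\le C(n'\bar d^2)^j.$$
Given $R$, we may therefore keep only the products of fewer than $j$ factors, for a fixed $j$, with $L^1$ error $O(n^{-R})$.

In these products, replace each $d_t$ by its Taylor polynomial of degree $R'$ in $(Z_t/\sqrt t,1/t)$, dropping the indicator. Each replacement has error $O(n^{-R'/2})$ in every $L^k(P^0)$. There are at most $n^j$ products, so the total error is $O(n^{-R})$ for large $R'$.

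*STEP 4: Conclusion.* Write each $Z_t$ in terms of $Z_{n-n'}$ and the later increments, and multiply out. The approximation of $L$ becomes a sum of at most $n^C$ terms of bounded $L^1$ norm. Each term depends only on $\mathcal F_{n-n'}$ and on a bounded number of the last $n'$ patients.

Under $P^0$, the other patients in that block are independent of the term. The signed measure that the term induces for $X_n$ is therefore the convolution of $\nu^{*\lfloor n'/2\rfloor}$ with a measure of bounded variation. Step 1 applies to every term, and $R$ is arbitrary. ∎

**Proof (Theorem 1).** *STEP 1: Expansion at a fixed parameter.* Fix a large $R'$ and let $\ell=\ell_{R'}$. If $z$ is the value of $Z_n$ corresponding to $X_n=x$, put
$$e_{n,\theta}(x)=n^{-D/2}\phi_\Sigma(z)\sum_{|\mathbf i|\le\ell}c_{n,\mathbf i}(\theta)\mathrm{He}_{\mathbf i}(z).$$
Apply Lemma 3 to $e^{iv\cdot z}$ minus its projection on the polynomials of degree at most $\ell$. The characteristic function of $Z_n$ then differs from the transform of this expansion by $O((1+|v|)^{k_{R'}}n^{-R'/2})$.

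Choose $\delta\le1/k_{R'}$ in Lemma 5. The transform of $k_n$ is supported on frequencies $|v|\le Cn^\delta$, and the transform of the expansion is negligible for $|v|\ge cn^\delta$. Fourier inversion gives
$$\sup_x|\mathcal L_n*k_n(x)-e_{n,\theta}(x)|=O(n^{1-R'/2}).$$
Both functions have negligible mass outside $|x|\le n^2$. By Lemma 5,
$$\|\mathcal L_n-e_{n,\theta}\|_{TV}=O(n^{-R''}),\qquad R''=R'/2-2D-1.\tag{13}$$

*STEP 2: Exponential tilting.* Put $\Lambda_\theta(x)=\exp\{-\sum_aN_a\mathrm{KL}_a(y_a,\theta_a)\}\le1$. The randomization probabilities cancel from likelihood ratios, so $\Lambda_{\theta'}\,dP_\theta=\Lambda_\theta\,dP_{\theta'}$. By (13), uniformly for $\theta,\theta'\in\Theta_1$, the function
$$F=e_{n,\theta}\Lambda_{\theta'}-e_{n,\theta'}\Lambda_\theta$$
has $L^1$ norm $O(n^{-R''})$ on the unit neighborhood of the set $\{x:|z|\le n^{1/10}\}$. On that neighborhood it has a bounded gradient in $S$. Hence $|F|=O(n^{-R''/(Kd+1)})$ at every point of the set. Under (L), this pointwise bound is immediate.

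The bound is uniform in $\theta'$, so at each $x$ we may take $\theta'=y$. For this parameter $M_n=0$, $U_n=N-n\rho(y)$ and $\Lambda_y(x)=1$. Thus $e_{n,y}(x)\Lambda_\theta(x)$ equals (3), with
$$Q_n(u;y)=\sum_{1\le|\mathbf i|\le\ell}c_{n,\mathbf i}(y)\,\mathrm{He}_{\mathbf i}(u,0),$$
where the Hermite polynomials are those of $\Sigma(y)$. Lemma 4 gives the bounds on $Q_n$. The set has polynomial volume, so for large $R'$ the $L^1$ error on it is $O(n^{-R})$.

Outside the set, $e_{n,\theta}$ has negligible mass. So has $p^*_{n,\theta}$: there, either $|N-n\rho(y)|\ge cn^{3/5}$, or all $N_a\ge cn$ and $|y-\theta|\ge cn^{-2/5}$. ∎

**Proof (Lemma 1).** We need a slightly more general version, in which $\eta$ in (4) is replaced by $T(y)\eta$ for a smooth invertible matrix $T(y)$. The statement concerns $T=I$. At $\eta=0$, neither $H$ nor $m$ depends on $T$.

The log-likelihood is concave in $\psi$, so the constrained maximizer is close to $y$. The implicit function theorem then shows that $\tilde\lambda$ is smooth. The minimum $H(y,\theta(\tilde\lambda);\eta)=s^2/2$ equals $\{\tau(y)-\tau_0\}^2$ times a smooth positive function, so $s$ is smooth.

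At fixed $\eta$, differentiate this identity and the equation $H_\lambda=0$. This gives $s\nabla s=H_y$ and $\nabla\tilde\lambda=-H_{\lambda\lambda}^{-1}H_{\lambda y}$. Therefore
$$\Big|\det\frac{\partial(s,\tilde\lambda)}{\partial y}\Big|=\frac qr\Big(\frac{\det\mathcal I}{\det H_{\lambda\lambda}}\Big)^{1/2}.\tag{14}$$
At $s=0$ we have $H_{\lambda\lambda}=\theta_\lambda'\mathcal I\theta_\lambda$ and $dy=\theta_\lambda\,d\tilde\lambda+e\,ds$, where $e$ is the unit normal to the null hypothesis in the metric $\mathcal I$. The left side of (14) then equals $(\det\mathcal I/\det H_{\lambda\lambda})^{1/2}$. Thus $(s,\tilde\lambda)$ are local coordinates, and $q/r$ extends to a smooth positive function that equals one at $s=0$. ∎

*Reduction to a conditional integral*

From now on, $\epsilon=n^{-1/2}$ and $T=\Omega^{1/2}$. We use the version of $H$ and $m$ corresponding to this $T$, and the coordinates
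$$y=\hat\theta_n=\theta+\epsilon z,\qquad \hat p_n=\rho(y)+T(y)\eta,\qquad\eta=\epsilon\omega.$$

Apply Theorem 1 with $R=3$. Put $\zeta=\epsilon(x-nx_\theta)$ and multiply $p^*_{n,\theta}$ by $\chi(n^{-\delta}\zeta)$, where $\delta<1/10$ is small enough to make the product nonnegative for large $n$. Normalize it to a probability $P'$ on $\mathbb X$, and also to a probability $P^*$ on $\mathbb R^D$. Then $P'$ is within $O(n^{-3})$ of the law of $X_n$.

We write $O^*(b)$ for a term bounded by $b$ times a fixed polynomial in the absolute values of the normalized coordinates. On the support of the cutoff, the densities below are bounded by $Ce^{-c|\zeta|^2}$. Relative errors $O^*(b)$ therefore integrate to $O(b)$. Likewise, the cutoff changes the integrals of our expansions by $O(n^{-\infty})$, and we omit it from the notation.

Call $W$ *regular* if $W=r+\epsilon f(s,\tilde\lambda,\eta)$ with $f$ smooth, where $\tau_0=\tau(\theta)-\epsilon\mu$ and $\mu$ is bounded. By Lemma 1, $r^*$ is regular.

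**Lemma 6.** *Under (C), the distribution functions of a regular $W$ under $P'$ and $P^*$ differ by $O(n^{-2})$. The same bound holds for the two normalizing constants and for the two expectations of $\beta(\hat p_n)$.*

*Proof.* Apply Poisson summation in the lattice coordinates to the unnormalized expectation of $e^{ivW}$ under $P'$. The term of index $k=0$ is the corresponding integral over $\mathbb R^D$. The other terms have phase
$$vW+2\pi\sqrt n\,k\cdot\zeta.$$
On the support of the cutoff, $\nabla_\zeta W=g/\sigma(\rho)+o(1)$ and the higher derivatives of $W$ are bounded. The derivatives of the amplitude are bounded by a polynomial times a Gaussian.

Under (C), the $S$-component of $k$ is zero, whereas that of $g$ is not. For $k\ne0$, the gradient of the phase therefore has norm at least $c(|v|+\sqrt n|k|)$. Repeated integration by parts shows that these terms sum to $O(n^{-\infty})$, uniformly in $v$. Taking $v=0$, with or without the factor $\beta$, proves the last two claims.

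Esseen's inequality [8, XVI.3] states that two distribution functions with characteristic functions $\varphi_1$ and $\varphi_2$ differ by at most
$$\frac1\pi\int_{-A}^{A}\frac{|\varphi_1(v)-\varphi_2(v)|}{|v|}\,dv+\frac{24\,b}{\pi A},\tag{15}$$
if the second has a density bounded by $b$. Under $P^*$, the density of $W$ is bounded. Near zero, $|\varphi_1-\varphi_2|\le Cn^\delta|v|$. Take $A=n^2$. ∎

Changing variables in (3), the density of $(\omega,y)$ under $P^*$ is $\phi(\omega)\,\mathcal G_n(\omega,y)\,f_n(y;\epsilon\omega)\{1+O^*(\epsilon^3)\}$, where
$$f_n(y;\eta)=(n/2\pi)^{Kd/2}(\det\mathcal I)^{1/2}e^{-nH(y,\theta;\eta)}.$$
The factor $\mathcal G_n$ is $1+Q_n(T(y)\omega;y)$ times the second-degree Taylor polynomial in $\eta$ of $\prod_a\{\hat p_{n,a}/\rho_a(y)\}^{d/2}$. It is a polynomial in $\omega$ and does not involve $\theta$. Moreover, $\mathcal G_n-1$ and its $y$-derivatives are $O^*(n^{-\kappa})$.

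**Lemma 7.** *Let $F$ be $\beta(\hat p_n)$, or $1\{W\le v\}$ for a regular $W$. Uniformly in $v$,*
$$E^*F=\int\phi(\omega)\,\mathcal G_n(\omega,\theta)\int F\,f_n(y;\epsilon\omega)\,dy\,d\omega+O(n^{-1-\kappa}).$$
*Moreover, $\bar{\mathcal G}_n(\theta):=\int\phi(\omega)\mathcal G_n(\omega,\theta)\,d\omega=1+O(n^{-1})$.*

*Proof.* Expand
$$\mathcal G_n(\omega,y)=\mathcal G_n(\omega,\theta)+\epsilon z\cdot\nabla_y\mathcal G_n(\omega,\theta)+O^*(n^{-1-\kappa}).$$
We must show that the middle term, which is $O^*(\epsilon n^{-\kappa})$, can be dropped.

In the variable $z$, $f_n$ equals $\phi_0(z)\{1+O^*(\epsilon)\}$, where $\phi_0$ is a centered normal density that does not involve $\omega$. Also,
$$W=(\mu+\nabla\tau\cdot z)/\sigma(\rho)+O^*(\epsilon),\qquad\beta(\hat p_n)=\beta(\rho)+O^*(\epsilon).$$
So $F$ can be replaced by a bounded function $F_0(z)$, with integrated error $O(\epsilon)$ against any polynomial times a Gaussian. The middle term therefore contributes
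$$\epsilon\,\nabla\bar{\mathcal G}_n(\theta)\cdot\int zF_0(z)\phi_0(z)\,dz+O(n^{-1-\kappa}).\tag{16}$$

First take $F=1$, for which the integral in (16) is zero. Laplace's method gives $\int f_n\,dy=1+c(\theta,\eta)/n+O(\epsilon^3)$ with $c$ smooth. Since the total mass is one,
$$\bar{\mathcal G}_n(\theta)-1+c(\theta,0)/n=O(n^{-1-\kappa})$$
on a neighborhood of $\Theta_0$. This proves the second claim.

The second derivatives of the left side are $O(n^{-\kappa})$. By the Landau–Kolmogorov inequality, its gradient is $O(n^{-1/2-\kappa})$. Hence $\nabla\bar{\mathcal G}_n=O(n^{-1/2-\kappa})$, and (16) is $O(n^{-1-\kappa})$ for every $F$. ∎

**Proof (Theorem 2).** Let $\theta=\theta(\lambda)$. Consider any regular $W=r+\epsilon f$ with
$$f(0,\lambda,0)=m_0,\qquad\partial_sf(0,\lambda,0)=m_1.$$
We show that $P^*(W\le v)=\Phi(v)+O(n^{-1-\kappa})$. By Lemma 6 this proves (6), because the versions of $m$ for $T=I$ and $T=\Omega^{1/2}$ agree at $\eta=0$. The choice $f=m_0+m_1s$ proves (7).

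*STEP 1: The conditional density.* We use the change of variables that underlies the classical derivation of $r^*$ [2, 3]. Put $w=\sqrt n(\tilde\lambda-\lambda)$. By (14),
$$f_n\,dy=\phi(r)\,e^{-\epsilon rm}\,\mathcal K(w;s,\eta)\,dr\,dw,$$
where, with $y=y(s,\tilde\lambda,\eta)$,
$$\mathcal K=(2\pi)^{-(Kd-1)/2}(\det H_{\lambda\lambda})^{1/2}\exp\big[-n\{H(y,\theta(\lambda);\eta)-H(y,\theta(\tilde\lambda);\eta)\}\big].$$
The expression in braces is $\frac12(\lambda-\tilde\lambda)'H_{\lambda\lambda}(\lambda-\tilde\lambda)+O(|\lambda-\tilde\lambda|^3)$. For fixed $(s,\eta)$, Laplace's method gives
$$\int\mathcal K\,dw=1+\epsilon^2c_1(s,\eta)+O(\epsilon^3),\qquad\int w\,\mathcal K\,dw=O(\epsilon),\tag{17}$$
with $c_1$ smooth. The first integral has no term of order $\epsilon$, because that term of the integrand is odd in $w$.

*STEP 2: From $r$ to $W$.* Substitute $v=r+\epsilon f$ at fixed $(w,\omega)$. By the assumptions on $f$, there is a linear form $l$ with $f-m=\epsilon\,l(w,\omega)+O^*(\epsilon^2)$. Hence
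$$\begin{aligned}\phi(r)e^{-\epsilon rm}\,dr&=\phi(v)\,\frac{\exp\{\epsilon r(f-m)+\epsilon^2f^2/2\}}{1+\epsilon^2\partial_sf}\,dv\\&=\phi(v)\big[1+\epsilon^2\{v\,l(w,\omega)+m_0^2/2-m_1\}+O^*(\epsilon^3)\big]\,dv.\end{aligned}$$
We also have $s=\epsilon v-\epsilon^2m_0+O^*(\epsilon^3)$ and $\partial_s\log\mathcal K=O^*(1)$. So in $\mathcal K$ we may replace $s$ by $\epsilon v-\epsilon^2m_0$, which does not involve $w$. Integrating over $w$ with (17) leaves
$$\phi(v)\big[1+\epsilon^2\{v\,l(0,\omega)+c_2\}+O^*(\epsilon^3)\big]$$
for a constant $c_2$.

*STEP 3: Averaging over the ancillary statistic.* Apply Lemma 7. Since $\int\omega\,\phi(\omega)\mathcal G_n(\omega,\theta)\,d\omega=O(n^{-\kappa})$, we obtain
$$P^*(W\le v)=C_n\Phi(v)+O(n^{-1-\kappa})$$
uniformly in $v$, with $C_n$ independent of $v$. Letting $v\to\infty$ gives $C_n=1+O(n^{-1-\kappa})$. ∎

**Proof (Theorem 3).** By Lemmas 6 and 7, it suffices to study
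$$\mathcal D(\epsilon,\eta)=\int\big[1\{r^*>z_{1-\alpha}\}-\beta(\rho(y)+T(y)\eta)\big]f_n(y;\eta)\,dy.$$
Treat $\epsilon$ and $\eta$ as independent variables and integrate in $z$. Both
$$r=\epsilon^{-1}s(\theta+\epsilon z,\eta;\tau(\theta)-\epsilon\mu)\qquad\text{and}\qquad nH=\epsilon^{-2}H(\theta+\epsilon z,\theta;\eta)$$
extend smoothly to $\epsilon=0$. In the term with the indicator, replace one coordinate of $z$ by $r^*$, so that the domain of integration is fixed. Taylor expansion of the integrands then shows that $\mathcal D$ is a polynomial of degree two in $(\epsilon,\eta)$, plus $O(\epsilon^3+|\eta|^3)$. Its coefficients are smooth in $(\theta,\mu)$.

At $\epsilon=0$, put $x=\rho(\theta)+T(\theta)\eta$. Then $z$ is centered normal with covariance $\operatorname{diag}(V_a/x_a)$, and $r^*=(\mu+\nabla\tau\cdot z)/\sigma(x)$. Both terms of $\mathcal D$ equal $\beta(x)$, so the polynomial vanishes at $\epsilon=0$. It therefore has the form
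$$\epsilon\beta_1+\epsilon^2\beta_2+\epsilon\,\beta_3\cdot\eta.$$
The coefficients $\beta_1$ and $\beta_2$ are determined at $\eta=0$, where the design enters only through $\rho$.

Set $\eta=\epsilon\omega$ and integrate against $\phi(\omega)\mathcal G_n(\omega,\theta)$. This weight has mass $1+O(n^{-1})$ and first moment $O(n^{-\kappa})$, which gives (8). ∎

**Proof (Corollary 1).** At the Neyman allocation, if $\sum_ae_a=0$,
$$\sigma^2(\rho+e)=\sigma^2(\rho)\Big\{1+\sum_ae_a^2/\rho_a+O(|e|^3)\Big\}.$$
By Lemmas 2 and 4, $nE(\hat p_n-\rho)(\hat p_n-\rho)'=\Omega+\Sigma_2+O(n^{-\kappa})$ and $E|\hat p_n-\rho|^3=O(n^{-3/2})$. Hence
$$E\beta(\hat p_n)=\beta(\rho)-\frac{\bar\mu\,\phi(\bar\mu-z_{1-\alpha})}{2n}\sum_a\frac{(\Omega+\Sigma_2)_{aa}}{\rho_a}+O(n^{-1-\kappa}).$$
Adding $k$ patients replaces $\mu$ by $\mu(1+k/n)^{1/2}$. This increases $\beta(\rho)$ by $k\bar\mu\,\phi(\bar\mu-z_{1-\alpha})/(2n)+O(n^{-2})$, and changes the other explicit terms by $O(n^{-3/2})$. The quantities $\Sigma_2$, $\beta_1$ and $\beta_2$ are common to the two designs, so subtracting the two instances of (8) proves the claim. ∎

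**Proof (Proposition 2).** Under (L), the Poisson sum in Lemma 6 runs over $k\in\mathbb Z^D$. Suppose that the segment $\{tg/\sigma(\rho):|t|\le A_0\}$ contains no nonzero point of $2\pi\mathbb Z^D$. Then the lower bound on the gradient of the phase holds for $|v|\le A_0\sqrt n$. On this range, the characteristic functions under $P'$ and $P^*$ differ by $O(n^{-\infty})$, as do the normalizing constants. The calculations under $P^*$ in Lemma 7 and Theorem 2 are unchanged.

For (i), inequality (15) with $A=A_0\sqrt n$ bounds the error by $C/(A_0\sqrt n)+O(n^{-1-\kappa})$, with $C$ independent of $A_0$. A small $A_0$ is admissible uniformly on $\Theta_0$. Every $A_0$ is admissible when $g$ is not a multiple of an integer vector.

For (ii), the perturbation multiplies both characteristic functions by $\exp(-\varsigma_n^2v^2/2)$, which is $O(n^{-\infty})$ for $|v|\ge A_0\sqrt n$. We may therefore take $A=n^2$ in (15). Under $P^*$, adding $\varsigma_nZ$ and rescaling does not increase the Kolmogorov distance from $\Phi$. ∎
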